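\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{On element orders and Gruenberg--Kegel graphs\\ of finite linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group of $d\times d$ matrices over an arbitrary field, and let $m$ be an element order of $G$ not divisible by the characteristic. We give a sharp lower bound, independent of the field, for the proportion of elements of $G$ whose orders are multiples of $m$. We deduce that the vertices of the Gruenberg--Kegel graph of $G$ are covered by $(1+o(1))d$ cliques, and that all edges which avoid the characteristic come from $O(d^2\log d)$ elements. We also extend the Isaacs--Kantor--Spaltenstein theorem from primes to all element orders, and show that the Gruenberg--Kegel graph and the exponent of a permutation group are computable in deterministic polynomial time. The classification of finite simple groups is not used.
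\end{abstract}

\section{Introduction}

All groups below are finite, and logarithms are natural.

The {\it spectrum} $\omega(G)$ of a group $G$ consists of the orders of its elements. We write $\pi(m)$ for the set of prime divisors of an integer $m$, and put $\pi(G)=\pi(|G|)$. The {\it Gruenberg--Kegel graph} $\Gamma(G)$ has vertex set $\pi(G)$, and its edges are the pairs $\{r,s\}$ with $rs\in\omega(G)$. Let $t(G)$ be the largest size of a coclique in $\Gamma(G)$, and let $P_m(G)$ be the proportion of elements of $G$ whose orders are divisible by $m$.

\medskip

Most of what is known about $\Gamma(G)$ for non-solvable $G$ rests on the classification of finite simple groups. For instance, Chen, Gorshkov, Maslova and Yang~\cite{CGMY} showed that in a group of even order the primes not adjacent to $2$ form a union of cliques. They reduce to simple groups and then apply the adjacency criterion of Vasil'ev and Vdovin~\cite{VV}. Behind this criterion are two features of a group of Lie type. Its semisimple element orders come from boundedly many maximal tori, and each torus accounts for a share of the group which is governed by the Weyl group rather than by the field.

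The second feature was used by Isaacs, Kantor and Spaltenstein~\cite{IKS}. They bounded $P_r(G)$ from below in terms of the Coxeter number when $G$ is simple of Lie type and $r\in\pi(G)$ is not the characteristic. Using the classification, they deduced that $P_r(G)\ge 1/n$ for every permutation group $G$ of degree $n$ and every $r\in\pi(G)$. This suggests the following question.

\begin{question}\label{Q}
Do these two features persist in an arbitrary finite linear group, where neither tori nor a Weyl group are available?
\end{question}

We show that both do. Let $\varphi$ be Euler's function, and let $B(d,k)$ be the largest product of at most $k$ positive integers with sum at most $d$. Thus
$$B(d,1)=d,\qquad B(d,2)=\max\{d,\lfloor d^2/4\rfloor\},\qquad B(d,k)\le\min\{d^k,3^{d/3}\}.$$

\begin{theorem}\label{density}
Let $F$ be a field of characteristic $p\ge 0$, and let $G$ be a finite subgroup of $\GL_d(F)$. Suppose that $1<m\in\omega(G)$ and $p\nmid m$, and put $k=|\pi(m)|$. Then
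$$P_m(G)\ \ge\ \frac{\varphi(m)}{m}\cdot\frac{1}{B(d,k)}.$$
For all $d$ and $k$ and every algebraically closed $F$, equality holds for some $G$ and $m$.
\end{theorem}

\begin{remark}
In particular, each vertex $r\ne p$ of $\Gamma(G)$ is witnessed by a proportion at least $1/(2d)$ of the elements, and each edge avoiding $p$ by a proportion at least $1/(3d^2)$. The condition $p\nmid m$ cannot be dropped, since $P_2(\SL_2(2^a))=2^{-a}$.
\end{remark}

The next theorem is the substitute for the list of maximal tori. Its bounds depend only on $d$, although $\Gamma(G)$ may have arbitrarily many vertices.

\begin{theorem}\label{cliques}
There is an absolute constant $C$ with the following property. Let $G$, $d$ and $p$ be as in Theorem~{\rm\ref{density}}, and put $f(d)=d+\log\log 3d+C$.

$(1)$ The $p'$-part of the exponent of $G$ is a product of at most $f(d)$ pairwise coprime members of $\omega(G)$. Hence $\pi(G)\setminus\{p\}$ is covered by at most $f(d)$ cliques of $\Gamma(G)$, and $t(G)\le f(d)+1$.

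$(2)$ There is a set of at most $Cd^2\log 3d$ elements of $G$ such that, for every edge $\{r,s\}$ of $\Gamma(G)$ avoiding $p$, one of them has order divisible by $rs$.

$(3)$ The set $\{m\in\omega(G)\mid p\nmid m\}$ has at most $Cd\,3^{d/3}$ members maximal under divisibility.
\end{theorem}

\begin{remark}\label{sharp}
These bounds cannot be lowered below $d/2$, $(1+o(1))d^2/72$ and $2^{\lfloor d/2\rfloor}$, respectively; examples are given in Section~\ref{s:cliques}. We do not determine the exact extremal values.
\end{remark}

Let $\sigma(G)$ be the largest number of primes dividing an element order of $G$. Bounds for $|\pi(G)|$ in terms of $\sigma(G)$ have been studied extensively, see~\cite{HY,JK}. For linear groups, Statement~$(1)$ gives the linear bound $|\pi(G)|\le f(d)\sigma(G)+1$.

\medskip

For permutation groups no prime has to be excluded. When $m$ is a prime, the next theorem is the inequality of~\cite{IKS}.

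\begin{theorem}\label{perm}
Let $G$ be a permutation group of degree $n$, let $1<m\in\omega(G)$, and put $k=|\pi(m)|$. Then $P_m(G)\ge 1/B(n,k)$.
\end{theorem}

One motivation for studying $\Gamma(G)$, given in the survey~\cite{Mas}, is that it is easier to compute than $\omega(G)$. Kantor~\cite{Kan} showed, using the classification, that an element of given prime order in a permutation group can be found in polynomial time. We obtain the whole graph.

\begin{theorem}\label{alg}
$(1)$ Given $k$ and generators of a permutation group $G$ of degree $n$, all $m\in\omega(G)$ with $|\pi(m)|\le k$, and an element of each such order, can be found deterministically in time polynomial in $n^k$ and the input length. In particular, $\Gamma(G)$ and the exponent of $G$ are computable in polynomial time, and $\omega(G)$ is computable in time polynomial in $\exp\sqrt{n\log n}$ and the input length.

$(2)$ Let $q$ be a power of a prime $p$. Given generators of $G\le\GL_d(q)$ and the list of prime divisors of $|\GL_d(q)|$, a Monte Carlo polynomial-time algorithm computes the subgraph of $\Gamma(G)$ induced on $\pi(G)\setminus\{p\}$ and the $p'$-part of the exponent of $G$.
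\end{theorem}

Theorems~\ref{density} and~\ref{cliques} come from an integrality statement, Proposition~\ref{gap}. The closest earlier result known to us is due to Boltje and Navarro~\cite{BN}. In work on Feit's conjecture, they used Adams operations to attach to a complex character and a number $m$ a non-negative integer, which is positive exactly when an eigenvalue of order $m$ occurs. We use an integer of the same kind for several eigenvalues at once and in any characteristic, and turn it into a bound on proportions. The counting in Lemma~\ref{cells} is related to Iwasaki's theorem~\cite{Iwa} that the number of elements whose $t$-th powers lie in a subgroup $H$ is divisible by $|H|$, and to its extensions in~\cite{KM}.

\section{Preliminaries}

For a set $\rho$ of primes, $m_\rho$ is the largest divisor of $m$ with all prime factors in $\rho$. For a prime $r$ we write $m_r=m_{\{r\}}$ and $m_{r'}=m/m_r$. If $p=0$, then $m_{p'}=m$. The order of a group element or a root of unity $x$ is denoted by $|x|$. A {\it generalized character} is an integer combination of complex characters. Generalized characters form a ring, and the average of any of them over the group is an integer.

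Let $G\le\GL_d(F)$ with $F$ of characteristic $p\ge0$, and let $e$ be the $p'$-part of the exponent of $G$. The eigenvalues of elements of $G$ lie in the group of $e$-th roots of unity in $\overline F$, which is cyclic of order $e$. Fix an isomorphism of this group onto the group of complex $e$-th roots of unity. Let
$$\lambda_1(g),\dots,\lambda_d(g)\in\mathbb C$$
be the images of the eigenvalues of $g$, with multiplicities. The corresponding list for $g^t$ consists of the numbers $\lambda_a(g)^t$. The $p'$-part of $g$ is diagonalizable over $\overline F$ and has the same eigenvalues as $g$, so
\begin{equation}\label{lcm}
|g|_{p'}=\operatorname{lcm}\bigl(|\lambda_1(g)|,\dots,|\lambda_d(g)|\bigr).
\end{equation}
Let $\nu_m(g)$ be the number of indices $a$ such that $m$ divides $|\lambda_a(g)|$.

\begin{lem}[{\rm \cite[Theorem~1]{Green}, \cite[\S18.4]{Serre}}]\label{lift}
The function $\chi(g)=\lambda_1(g)+\dots+\lambda_d(g)$ is a generalized character of $G$.
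\end{lem}

Here $\chi$ is an ordinary character if $p=0$. If $p>0$, it is a Brauer character evaluated at the $p'$-part of $g$, and the lemma follows from Brauer's characterization of characters.

\begin{lem}\label{adams}
If $h\in\mathbb Z[x]$, then $g\mapsto\sum_{a}h(\lambda_a(g))$ is a generalized character of $G$.
\end{lem}

\begin{proof}
Let $\psi$ be a character and $t\ge0$. By Newton's identities, $g\mapsto\psi(g^t)$ is an integer polynomial in the exterior powers of $\psi$, so it is a generalized character. By linearity and Lemma~\ref{lift}, the same holds for $g\mapsto\chi(g^t)=\sum_a\lambda_a(g)^t$.
\end{proof}

The next lemma follows from the theorems of Mertens and Chebyshev~\cite[Chapter~XXII]{HW}, since the extreme case is the product of the first $K$ primes.

\begin{lem}\label{mertens}
There are absolute constants $c_1,c_2>0$ such that, if $K\ge1$ and $|\pi(m)|\le K$, then
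$$\frac{\varphi(m)}m\ge\frac{c_1}{\log 3K}\qquad\text{and}\qquad\sum_{r\in\pi(m)}\frac1r\le\log\log 3K+c_2.$$
\end{lem}

\begin{lem}[{\rm \cite{Zs}}]\label{zs}
If $q\ge2$, $i\ge3$ and $(q,i)\ne(2,6)$, then there is a prime $r_i(q)$ modulo which $q$ has multiplicative order $i$.
\end{lem}

\begin{lem}\label{tools}
$(1)$ {\rm(\cite{FHL})} Given generators of a permutation group and a set of points, generators of the pointwise stabilizer of this set can be found in polynomial time.

$(2)$ {\rm(\cite{Bab})} There is a randomized polynomial-time algorithm which, given generators of $G\le\GL_d(q)$, returns an element of $G$, each element being returned with probability at least $1/(4|G|)$.
\end{lem}

\section{Elements of a finite linear group whose orders are multiples of a given number}

Here we establish Theorem~\ref{density}, keeping the notation of the previous section. The main step is that certain averages of eigenvalue counts cannot be small without vanishing.

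\begin{prop}\label{gap}
Let $m_1,\dots,m_j$ be pairwise coprime positive integers with product $m$, and put
$$A=\frac1{|G|}\sum_{g\in G}\nu_{m_1}(g)\cdots\nu_{m_j}(g).$$
Then $A=0$ or $A\ge\varphi(m)/m$.
\end{prop}

\begin{proof}
Suppose that $A>0$. Then $m$ divides $e$. For $r\in\pi(m)$ put $t_r=e_{r'}\,m_{\{r\}}/r$. If $\lambda^e=1$, then $\lambda^{e_{r'}}$ has order $|\lambda|_r$. Hence the order of $\lambda^{t_r}$ is a power of $r$, and
\begin{equation}\label{detect}
\lambda^{t_r}\ne1\quad\Longleftrightarrow\quad m_{\{r\}}\text{ divides }|\lambda|.
\end{equation}
Define
$$h_i(x)=\prod_{r\in\pi(m_i)}(1-x^{t_r}),\qquad \theta(g)=\prod_{i=1}^j\ \sum_{a=1}^d h_i(\lambda_a(g)).$$
By Lemma~\ref{adams}, $\theta$ is a generalized character, so its average $I$ over $G$ is an integer.

Let $U$ be the group of units modulo the exponent of $G$. For $u\in U$, the map $g\mapsto g^u$ is a permutation of $G$. Averaging over $U$ and expanding the product, we get
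$$I=\frac1{|G|}\sum_{g\in G}\ \sum_{a_1,\dots,a_j=1}^d w(g;a_1,\dots,a_j),$$
where
$$w(g;a_1,\dots,a_j)=\frac1{|U|}\sum_{u\in U}\ \prod_{r\in\pi(m)}(1-\zeta_r^{\,u}),\qquad \zeta_r=\lambda_{a_i}(g)^{t_r}\ \text{ for }r\in\pi(m_i).$$
Each prime occurs once in this product, because the $m_i$ are pairwise coprime.

By the Chinese remainder theorem, the residues of a uniformly chosen $u\in U$ modulo powers of different primes are independent. So $w$ is the product over $r$ of the averages of $1-\zeta_r^{\,u}$. The primitive $r^b$-th roots of unity have sum $-1$ if $b=1$, and sum $0$ if $b\ge2$. Therefore
$$\frac1{|U|}\sum_{u\in U}(1-\zeta_r^{\,u})=\begin{cases}0,&\zeta_r=1,\\ r/(r-1),&|\zeta_r|=r,\\ 1,&|\zeta_r|\ge r^2.\end{cases}$$
By \eqref{detect}, $w=0$ unless $m_i$ divides $|\lambda_{a_i}(g)|$ for every $i$. In the latter case
$$1\le w\le\prod_{r\in\pi(m)}\frac r{r-1}=\frac m{\varphi(m)}.$$
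For a given $g$, this case occurs for exactly $\nu_{m_1}(g)\cdots\nu_{m_j}(g)$ tuples. Thus
$$0<A\le I\le\frac{m}{\varphi(m)}\,A.$$
Since $I$ is an integer, $I\ge1$, and so $A\ge\varphi(m)/m$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{density}}]
Consider factorizations $m=m_1\cdots m_j$ into pairwise coprime factors greater than~$1$. Say that $g\in G$ {\it realizes} such a factorization if $\nu_{m_i}(g)>0$ for all $i$. In that case $m$ divides $|g|$. By \eqref{lcm}, an element of order $m$ realizes the factorization into $k$ prime powers. Among the factorizations realized by at least one element of $G$, fix one with $j$ least. Then $j\le k$.

Let $g$ be any element realizing it. If some $|\lambda_a(g)|$ were divisible by two of the $m_i$, we could replace these two by their product, and $g$ would realize a shorter factorization. Hence $\sum_i\nu_{m_i}(g)\le d$, and so $\prod_i\nu_{m_i}(g)\le B(d,k)$. For the other elements of $G$ this product is zero. Proposition~\ref{gap} now gives
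$$\frac{\varphi(m)}m\le A\le B(d,k)\,P_m(G).$$

For the last assertion, let $F$ be algebraically closed. Write $B(d,k)=d_1\cdots d_j$ with $j\le k$ and $\sum d_i\le d$. By Dirichlet's theorem, there are distinct primes $s_1,\dots,s_k$ greater than $d$ and $p$ such that $s_i\equiv1\pmod{d_i}$ for $i\le j$. For $i\le j$, choose $\xi_i\in F$ of order $s_i$ and an integer $b_i$ of order $d_i$ modulo $s_i$. Let $G_i\le\GL_{d_i}(F)$ be generated by the diagonal matrix with entries $\xi_i^{\,b_i^{\,l}}$, $0\le l<d_i$, and the cyclic shift of the coordinates. Then $G_i\cong C_{s_i}\rtimes C_{d_i}$ with faithful action, so
$$P_{s_i}(G_i)=\frac{s_i-1}{s_id_i}.$$
Embed $G_1\times\dots\times G_j$ block-diagonally in $\GL_d(F)$, and let $G$ be its product with the scalar group of order $s_{j+1}\cdots s_k$. This product is direct, and each $s_i$ divides the order of exactly one factor. For $m=s_1\cdots s_k$ we obtain $P_m(G)=\varphi(m)/(m\,d_1\cdots d_j)$.
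\end{proof}

\section{Cliques which cover the Gruenberg--Kegel graph of a finite linear group}\label{s:cliques}

We now turn to Theorem~\ref{cliques}. The factor $\varphi(m)/m$ can be arbitrarily small when $d$ is fixed, so the bounds of the previous section cannot simply be summed over the maximal orders. We first discard the primes which are not needed to tell these orders apart.

\begin{lem}\label{max}
Let $X$ be a finite set with non-negative weights of total $W\ge1$, and let $o$ be a function from $X$ to the positive integers. Suppose that, whenever $m>1$ divides a value of $o$, the set $\{x\in X\mid m\text{ divides }o(x)\}$ has weight at least $\varphi(m)/m$. Then the number of values of $o$ which are maximal under divisibility is $O(W\log 3W)$, with an absolute implied constant.
\end{lem}

\begin{proof}
Let $M_1,\dots,M_N$ be the maximal values, and assume that $N\ge2$. Fix $i$. For each $l\ne i$ choose a prime $r$ with $(M_i)_r>(M_l)_r$. Let $\rho_i$ be the set of chosen primes, and put $n_i=(M_i)_{\rho_i}$. Then $n_i>1$ and $|\pi(n_i)|<N$. Moreover, $n_i$ divides $M_l$ only for $l=i$.

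Every value of $o$ divides some $M_l$, so it is divisible by at most one of the $n_i$. By the hypothesis and Lemma~\ref{mertens},
$$W\ge\sum_{i=1}^N\frac{\varphi(n_i)}{n_i}\ge\frac{c_1N}{\log 3N}.$$
This gives the required bound on $N$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{cliques}}]
$(1)$ Give each point of $G\times\{1,\dots,d\}$ the weight $1/|G|$, and put $o(g,a)=|\lambda_a(g)|$. By Proposition~\ref{gap} with $j=1$, Lemma~\ref{max} applies with $W=d$. So the maximal orders of eigenvalues are $M_1,\dots,M_L$ with $L=O(d\log3d)$.

We may assume that $e>1$. By \eqref{lcm}, each prime power $e_r$ divides some $M_l$. Hence we can write $e=m_1\cdots m_N$, where the $m_i>1$ are pairwise coprime and each divides some $M_l$. In particular, $m_i\in\omega(G)$. Choose such a factorization with $N$ least, and assume that $N\ge2$. Put
$$J_i=\{l\mid m_i\text{ divides }M_l\}.$$
These sets are non-empty. They are pairwise disjoint, since otherwise two factors could be merged. So $N\le L$.

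For each $l\notin J_i$ choose a prime $r$ with $(m_i)_r>(M_l)_r$. Let $\rho_i$ be the set of chosen primes, and put $n_i=(m_i)_{\rho_i}$. Then $n_i$ divides $M_l$ if and only if $l\in J_i$. Consequently no eigenvalue has order divisible by two of the $n_i$, that is, $\sum_i\nu_{n_i}(g)\le d$ for every $g$. Averaging over $G$ and applying Proposition~\ref{gap} to each $n_i$, we obtain
$$d\ \ge\ \sum_{i=1}^N\frac{\varphi(n_i)}{n_i}\ \ge\ N-\sum_{i=1}^N\sum_{r\in\rho_i}\frac1r.$$
The sets $\rho_i$ are disjoint and together contain at most $L^2$ primes. By Lemma~\ref{mertens},
$$N\le d+\log\log 3L^2+c_2\le d+\log\log3d+O(1).$$
The sets $\pi(m_i)$ are cliques covering $\pi(G)\setminus\{p\}$, and a coclique meets each of them at most once.

\medskip

$(2)$ Give each point of $G\times\{1,\dots,d\}^2$ the weight $1/|G|$, and put
$$o(g,a,b)=\operatorname{lcm}(|\lambda_a(g)|,|\lambda_b(g)|).$$
If $m$ divides $o(g,a,b)$, then $m=m_1m_2$, where $m_1$ divides $|\lambda_a(g)|$, $m_2$ divides $|\lambda_b(g)|$, and $m_1,m_2$ are coprime. The weight of the set of points whose value is divisible by $m$ is at least the average of $\nu_{m_1}\nu_{m_2}$ over $G$. This average is positive, so it is at least $\varphi(m)/m$ by Proposition~\ref{gap}.

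By Lemma~\ref{max} with $W=d^2$, there are $O(d^2\log3d)$ maximal values. Each of them divides the order of some element of $G$. By \eqref{lcm}, if $\{r,s\}$ is an edge avoiding $p$, then $rs$ divides one of these values.

\medskip

$(3)$ Give each element of $G$ the weight $3^{d/3}/|G|$, and put $o(g)=|g|_{p'}$. By Theorem~\ref{density}, Lemma~\ref{max} applies with $W=3^{d/3}$.
\end{proof}

It remains to give the examples promised in Remark~\ref{sharp}. Let $G=\GL_d(q)$ with $q\ge3$ and $d\ge6$, and take the primes $r_i(q)$ from Lemma~\ref{zs}. If $r_i(q)$ divides $|g|$, then the characteristic polynomial of $g$ has an irreducible factor of degree divisible by $i$. So the primes $r_i(q)$ with $d/2<i\le d$ form a coclique, and Statement~$(1)$ needs at least $d/2$ factors.

For $d/3<i\le d/2$, the degree of that irreducible factor is $i$ or $2i$, and it determines $i$. Hence an element order is divisible by at most two of the corresponding primes. Any two of them are adjacent, as block-diagonal matrices show. So Statement~$(2)$ needs $(1+o(1))d^2/72$ elements.

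Finally, let $p$ be a prime, and let $G$ be the direct product of the groups $\SL_2(p^a)$, where $a$ runs over $\lfloor d/2\rfloor$ distinct primes greater than $3$. The primes $r_a(p)$ and $r_{2a}(p)$ divide the order of only one factor, and they are not adjacent. Choosing one prime from each such pair gives $2^{\lfloor d/2\rfloor}$ element orders, no two of which have a common multiple in $\omega(G)$.

\section{Permutation groups and computation of Gruenberg--Kegel graphs}

This section contains the proofs of Theorems~\ref{perm} and~\ref{alg}. For permutation groups, the character argument can be replaced by a partition of the group which can be constructed explicitly.

Let $G\le\Sym(\Omega)$ with $|\Omega|=n$. Fix a tuple $\alpha\in\Omega^j$ with stabilizer $H$. For $x\in G$ and $t\ge0$, put
$$T_t(x)=(\alpha,\alpha^x,\dots,\alpha^{x^t}).$$
Let $K_t(x)\le H$ be the stabilizer of this sequence of tuples, and put $K_{-1}(x)=G$. Write $x\sim_ty$ if $T_t(y)=T_t(x)^h$ for some $h\in H$. This is an equivalence relation on $G$.

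\begin{lem}\label{cells}
$(1)$ The elements $y\in G$ with $T_t(y)=T_t(x)$ form the coset $K_{t-1}(x)x$.

$(2)$ If $h\in H$, then $T_t(h^{-1}xh)=T_t(x)^h$.

$(3)$ Every class of $\sim_t$ has at least $|H|$ elements. Hence there are at most $n^j$ classes.

$(4)$ If $x\sim_ny$, then each entry of $\alpha$ lies in cycles of the same length in $x$ and in $y$.
\end{lem}

\begin{proof}
We have $T_t(y)=T_t(x)$ if and only if $y$ agrees with $x$ on $\alpha^{x^i}$ for $0\le i<t$. This proves~$(1)$. Statement~$(2)$ holds because $h$ fixes $\alpha$.

The $H$-orbit of $T_t(x)$ consists of $|H:K_t(x)|$ sequences. By $(1)$ and $(2)$, each of them equals $T_t(y)$ for exactly $|K_{t-1}(x)|$ elements $y$. So the class of $x$ has size $|H|\cdot|K_{t-1}(x):K_t(x)|$. Since $|G:H|\le n^j$, this proves~$(3)$.

Let $T_n(y)=T_n(x)^h$ with $h\in H$, and let $\gamma$ be an entry of $\alpha$. As $h$ fixes $\gamma$, for $i\le n$ we have $\gamma^{y^i}=\gamma$ if and only if $\gamma^{x^i}=\gamma$. This proves~$(4)$.
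\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{perm}}]
Let $c_l(g)$ be the number of points lying in cycles of $g$ of length divisible by $l$. Choose a factorization $m=m_1\cdots m_j$ into pairwise coprime factors, with $j$ least, such that some $x\in G$ has $c_{m_i}(x)>0$ for all $i$. The factorization into prime powers has this property, so $j\le k$.

Choose $\alpha\in\Omega^j$ whose $i$-th entry lies in a cycle of $x$ of length divisible by $m_i$, for every $i$. By Lemma~\ref{cells}, at least $|H|$ elements of $G$ satisfy this condition with respect to $\alpha$. By conjugation, the same is true for each of the $|G:H|$ tuples in the orbit of $\alpha$. Counting pairs of an element and a tuple, we get
$$\sum_{g\in G}c_{m_1}(g)\cdots c_{m_j}(g)\ge|G|.$$
If the term of $g$ is non-zero, then $m$ divides $|g|$. By the minimality of $j$, no cycle length of such an element is divisible by two of the $m_i$. So $\sum_ic_{m_i}(g)\le n$, and the term is at most $B(n,k)$. Hence $B(n,k)P_m(G)\ge1$.
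\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{alg}}]
$(1)$ Fix $\alpha\in\Omega^k$. We construct a set $R_t$ containing exactly one element of each class of $\sim_t$, for $t=0,\dots,n$. Put $R_0=\{1\}$.

Suppose that $R_t$ is known, and let $x\in R_t$. Compute $K_{t-1}(x)$ and $K_t(x)$ by Lemma~\ref{tools}. List the orbit of $\alpha^{x^t}$ under $K_{t-1}(x)$. For each tuple $\beta$ in this orbit, find $a_\beta\in K_{t-1}(x)$ taking $\alpha^{x^t}$ to $\beta$. Then
$$T_{t+1}(a_\beta x)=(T_t(x),\beta^x).$$
If $y\sim_tx$, then by Lemma~\ref{cells} some $H$-conjugate of $y$ lies in $K_{t-1}(x)x$. Therefore $y\sim_{t+1}a_\beta x$ for some $\beta$. Also, $a_\beta x\sim_{t+1}a_{\beta'}x$ if and only if $\beta^x$ and $(\beta')^x$ lie in the same orbit of $K_t(x)$. Keep one element $a_\beta x$ for each such orbit. Doing this for all $x\in R_t$ gives $R_{t+1}$.

By Lemma~\ref{cells}, $|R_t|\le n^k$ for every $t$, and all the orbits above have size at most $n^k$. So the union $\mathcal L_k$ of the sets $R_n$, over all $\alpha\in\Omega^k$, is computed within the stated time.

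Let $g\in G$ have order $m$ with $|\pi(m)|\le k$. For each $r\in\pi(m)$, choose a point in a cycle of $g$ of length divisible by $m_r$. Let $\alpha\in\Omega^k$ contain all the chosen points. By Lemma~\ref{cells}$(4)$, the element of $R_n$ equivalent to $g$ has order divisible by $m$. Thus the required numbers are exactly the divisors, with at most $k$ distinct prime factors, of the orders of members of $\mathcal L_k$. Suitable powers of these members have the required orders. Each such number is a product of at most $k$ prime powers not exceeding $n$, so they can all be listed within the stated time.

The case $k=1$ gives the exponent, and $k=2$ gives $\Gamma(G)$. The distinct primes dividing the order of a permutation of degree $n$ have sum at most $n$, so there are $O(\sqrt{n/\log n})$ of them. Taking $k$ of this size gives all of $\omega(G)$.

\medskip

$(2)$ Let $K$ be the number of prime divisors of $|\GL_d(q)|$, and let $\varepsilon$ be the permitted probability of error. We may assume that $K\ge1$. Run the algorithm of Lemma~\ref{tools}$(2)$ independently $\lceil12d^2\log(K^2/\varepsilon)\rceil$ times. The order of each element obtained is computed in polynomial time by removing prime factors from $|\GL_d(q)|$ and testing powers.

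Consider the prime powers $e_r$ with $r\in\pi(e)$, and the products $rs$ for the edges $\{r,s\}$ avoiding~$p$. There are at most $K^2$ such numbers. By Theorem~\ref{density}, each of them divides the order of a given sampled element with probability at least $1/(12d^2)$. So, with probability at least $1-\varepsilon$, each divides the order of some sampled element. In that event the required graph and $e$ are read off from the computed orders.
\end{proof}

\end{document}
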